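\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Hives and the Quasisimilarity Classification\\ of Invariant Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant subspace of an operator of class $C_0$ produces three Jordan models: those of the operator, of the restriction, and of the quotient. For operators of finite multiplicity, we prove that these models determine the subspace up to quasisimilarity exactly when the Littlewood-Richardson rule has a single solution for them. In particular, the invariant subspaces of type $\mu$ and cotype $\nu$ of a nilpotent matrix of type $\lambda$ form one orbit under its centralizer if and only if $c^\lambda_{\mu\nu}=1$. For all operators with property (P), of finite or infinite multiplicity, we also obtain a complete system of quasisimilarity invariants for invariant subspaces.
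\end{abstract}

\maketitle
\markboth{}{}

\section{Introduction}

Let $T$ be an operator of class $C_0$ on a complex Hilbert space $\HH$, and let $\MM$ be an invariant subspace for $T$. When the multiplicity of $T$ is at most $N<\infty$, the operators $T$, $T|\MM$, and $P_{\MM^\perp}T|\MM^\perp$ have Jordan models
\begin{equation}\label{eq:data}
\bigoplus_{n=1}^NS(\theta_n),\quad\bigoplus_{n=1}^NS(\theta'_n),\quad\bigoplus_{n=1}^NS(\theta''_n),
\end{equation}
which we call the \emph{Jordan data} of the pair $(T,\MM)$. The data that occur are described by the Littlewood-Richardson rule \cite{Klein,LM1} or, equivalently, by a determinant identity together with multiplicative Horn inequalities. Bercovici and Li \cite{BL} derived these inequalities from intersection theory. We take up the corresponding question of uniqueness: to what extent do the Jordan data determine $\MM$?

Two pairs $(T,\MM)$ and $(\wt T,\wt\MM)$ are \emph{quasisimilar} if there are bounded operators $U$ and $Z$, one-to-one and with dense ranges, such that
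\[
UT=\wt TU,\quad Z\wt T=TZ,\quad[U\MM]^-=\wt\MM,\quad[Z\wt\MM]^-=\MM.
\]
The problem of describing the quasisimilarity class of an invariant subspace was raised by Bercovici \cite{B91}. The Jordan data are known to determine this class for uniform Jordan operators \cite{BT,BS1}, for nilpotent matrices when the restriction or the compression is cyclic \cite{LM2} (see also \cite{BS2}), and for operators of multiplicity two \cite{Cl}. Li and M\"uller \cite{LM2} showed that they need not do so in multiplicity three. No general normal form can be expected, since invariant subspaces of nilpotent matrices of order seven already form a wild classification problem \cite{RS}. For the parallel problem about subgroups of abelian groups, see \cite{Sch}.

Record the functions in (\ref{eq:data}) by their orders of vanishing at the zeros of $\theta_1$, and by the densities of their singular measures relative to that of $\theta_1$. At each zero $z$, and at almost every point $z$ of the circle for the singular measure, this gives three decreasing vectors $\lambda(z),\mu(z),\nu(z)\in\mathbb R^N$. The real solutions of the Littlewood-Richardson rule for such vectors are the \emph{hives} of Knutson and Tao \cite{KT}, and they form a convex polytope. Our main result, Theorem \ref{thm:main}, is this:
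\begin{quote}
\emph{The Jordan data determine $(T,\MM)$ up to quasisimilarity if and only if this polytope is a single point for almost every $z$.}
\end{quote}
At a zero of $\theta_1$, the condition says that the Littlewood-Richardson coefficient $c^{\lambda(z)}_{\mu(z)\nu(z)}$ equals $1$. The theorem contains the finite multiplicity cases listed above, and it appears to be new even for matrices and, in its algebraic form, for finite abelian groups.

When the polytope is larger, more invariants are needed. Given $n\times n$ matrices $F,G$ over $H^\infty$, set
\begin{equation}\label{eq:MFG}
\MM_{F,G}=[F(T)\HH^{(n)}+G(T)\MM^{(n)}]^-,
\end{equation}
where the superscript indicates an orthogonal sum of $n$ copies. Theorem \ref{thm:complete} states that the Jordan models of the operators $T^{(n)}|\MM_{F,G}$ form a complete system of invariants. This holds whenever $T$ has property (P), that is, $\bigwedge_{n=1}^\infty\theta_n\equiv1$.

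To prove the main result, we replace a pair by three lattices over a ring of fractions of $H^\infty$, and we resolve this triple by direct sums of triples of dimension one. Uniqueness of the hive forces the deformations of the resolution to be trivial. This last step is modeled on two arguments from cluster theory, the duality lemma of Palu \cite{Palu} and the theorem of Dehy and Keller \cite{DK} that a rigid object is determined by its index. The relation between Littlewood-Richardson tableaux and homomorphisms into pairs of multiplicity one is due to Schmidmeier \cite{Schm}. For lattices over $\mathbb C[[t]]$, the hive of a triple appears in \cite{Kam}, and our converse construction is patterned on the coordinates of Fock and Goncharov \cite{FG}. The algebraic part of Theorem \ref{thm:complete} adapts a theorem of Auslander on modules of finite length (see \cite{Bon}). Our rings are not Noetherian, so all of these steps are proved directly.

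Section \ref{sec:prelim} translates the problem into algebra and recalls the facts we need about hives. Section \ref{sec:valuation} gives a criterion for the isomorphism of triples of lattices, and Section \ref{sec:hives} relates triples to hives. The main theorem is proved in Section \ref{sec:main}, and the complete invariants are treated in Section \ref{sec:P}. Section \ref{sec:comments} discusses special cases and what remains open.

\section{Preliminaries\label{sec:prelim}}

We use the following facts about the class $C_0$, all found in \cite{B88}. Two operators intertwined by a quasiaffinity have the same Jordan model. Multiplicity does not increase under restriction to an invariant subspace or compression to its complement. If $\theta_1,\theta_2,\dots$ are the functions in the Jordan model of $T$, then $T|[\theta_{k+1}(T)\HH]^-$ has multiplicity at most $k$, and $w(T)$ is one-to-one when $w\wedge\theta_1\equiv1$. The functions in the model of $T^*$ are $\theta_n^\sim(z)=\overline{\theta_n(\bar z)}$.

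Fix a nonconstant inner function $\theta$. Let $\sigma$ be the sum of its singular measure and of counting measure on its set of zeros. For $0\ne u\in H^\infty$, define a function $v(u)$ as follows. At a zero of $\theta$, it is the order of vanishing of $u$. On the circle, it is the density of the part of the singular measure of $u$ which is absolutely continuous relative to $\sigma$. Relations between such functions are understood $\sigma$-almost everywhere. The map $v$ extends to the field of fractions $\DD$ of $H^\infty$, with $v(0)=+\infty$, and
\[
v(uw)=v(u)+v(w),\qquad v(u+w)\ge\min\{v(u),v(w)\}.
\]
We set $\Gamma=v(\DD\setminus\{0\})$ and
\[
R=\{u\in\DD:v(u)\ge0\}=\{u/w:u,w\in H^\infty,\ w\wedge\theta\equiv1\}.
\]
The group $\Gamma$ contains every measurable function which takes integer values in the disk and lies between $0$ and a multiple of $v(\theta)$. For a polynomial $P$ over $\DD$, let $v(P)$ be the pointwise minimum of the values of $v$ on its coefficients.

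\begin{lem}\label{lem:generic}
If $P$ is a nonzero polynomial in one variable over $\DD$, then $v(P(t))=v(P)$ for all but countably many $t\in\mathbb C$. Given finitely many nonzero polynomials in $m$ variables, there is a point $t\in\mathbb C^m$ at which all of them satisfy this equality.
\end{lem}

\begin{proof}
Let $k$ be the degree of $P$, and let $\Omega_t$ be the set where $v(P(t))>v(P)$. The coefficients of $P$ are complex linear combinations of any $k+1$ of its values, so any $k+1$ of the sets $\Omega_t$ have null intersection. If $\sigma'$ is a probability measure equivalent to $\sigma$, it follows that $\sum_t\sigma'(\Omega_t)\le k$. This proves the first assertion. For the second, substitute $t_i=t^{M^i}$ with $M$ large.
\end{proof}

Apply the lemma to $\sum a_{ij}s_it_j$. It shows that constant row and column operations place in the corner of a nonzero matrix $[a_{ij}]$ an entry of which all the others are $R$-multiples. Hence every matrix has a Smith normal form over $R$, and finitely generated ideals of $R$ are principal. The localization $O=R_\mm$ at any maximal ideal is therefore a valuation domain. It contains $\mathbb C$ and is not a field. The word \emph{locally} refers to all of these rings $O$.

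The next definitions apply both to $R$ and to a valuation domain, in which case $v$ denotes its valuation. A \emph{lattice} in a finite dimensional space $V$ over the field of fractions is a finitely generated submodule $L$ which spans $V$. It is free, and we write $d(L)$ for the value of $v$ on the determinant of a basis of $L$, computed in fixed coordinates on $V$. If $L\subset L'$, then $d(L)\ge d(L')$, with equality only when $L=L'$. The dual of a sum of lattices is the intersection of their duals, so finite intersections of lattices are lattices. The quotients $L'/L$ are the finitely presented torsion modules. They form an abelian category, on which the \emph{length} $\ell(L'/L)=d(L)-d(L')$ is additive.

A \emph{triple} $X$ consists of three lattices $X_1,X_2,X_3$ in the same space. A \emph{morphism} from $X$ to $Y$ is a linear map which sends $X_r$ into $Y_r$ for each $r$. The morphisms form a lattice $\Hom(X,Y)$. Given nonzero scalars $a=(a_1,a_2,a_3)$, we write
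\[
X(a)=a_1X_1\cap a_2X_2\cap a_3X_3.
\]
The indices $r,s$ are always taken modulo $3$.

If $\theta(T)=0$, the functional calculus makes $\HH$ a module over $H^\infty$. It is contained in its module of fractions $\HH_R=\{h/w:h\in\HH,\ w\wedge\theta\equiv1\}$, because the operators $w(T)$ are one-to-one. A bounded intertwining operator $U$ induces an $R$-linear map $U_R$.

\begin{prop}\label{prop:modules}
Let $T$ and $\wt T$ be operators of class $C_0$ with finite multiplicity, both annihilated by $\theta$.
\begin{enumerate}
\item If $T$ has Jordan model $\bigoplus S(\theta_n)$, then $\HH_R\cong\bigoplus R/\theta_nR$.
\item Every $R$-linear map $\HH_R\to\wt\HH_R$ is of the form $w^{-1}U_R$, with $U$ a bounded intertwining operator and $w\wedge\theta\equiv1$.
\item Such an operator $U$ is one-to-one if and only if $U_R$ is, and it has dense range if and only if $U_R$ is onto.
\item Every finitely generated submodule of $\HH_R$ equals $\MM_R$ for some invariant subspace $\MM$.
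\end{enumerate}
\end{prop}

\begin{proof}
Since $H^\infty\subset H^2\subset R$, the module of fractions of $H^2/\varphi H^2$ is $R/\varphi R$. This gives (1) for Jordan operators. A map $R/\varphi R\to R/\psi R$ is multiplication by some $u\in R$ with $u\varphi/\psi\in R$. Choose a denominator $w$ so that $wu$ and $wu\varphi/\psi$ are in $H^\infty$. Then $wu$ induces a bounded map $H^2/\varphi H^2\to H^2/\psi H^2$, and (2) follows for Jordan operators. The first half of (3) is immediate.

Let $U$ be an intertwining quasiaffinity from the Jordan model of $T$ to $T$, and let $Z$ be one in the opposite direction. The map $Z_RU_R$ is one-to-one, and hence onto by additivity of length. Thus $Z_R$ and $U_R$ are isomorphisms, which proves (1) and (2) in general.

Now let $U$ be as in (3). If $U_R$ is onto, then $\wt\HH/[U\HH]^-$ has module of fractions zero, so it is zero. Otherwise, the cokernel of $U_R$ admits a nonzero map to $R/\theta R$, and (2) yields a nonzero bounded operator vanishing on $U\HH$. This proves (3). Finally, a finitely generated submodule is the range of a map $w^{-1}U_R:(R/\theta R)^k\to\HH_R$, and by (3) we may take for $\MM$ the closure of the range of $U$.
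\end{proof}

Given a pair with Jordan data (\ref{eq:data}) and $\theta_1=\theta$, choose a surjection $R^N\to\HH_R$. Let $X_1$ be its kernel, $X_2$ the preimage of $\MM_R$, and $X_3=R^N$. We say that this triple is \emph{associated} to the pair. The invariant factors of $X_3/X_1$, $X_2/X_1$, and $X_3/X_2$ are the functions $\theta_n$, $\theta'_n$, and $\theta''_n$. We set
\[
\lambda_n=v(\theta_n),\quad\mu_n=v(\theta'_n),\quad\nu_n=v(\theta''_n).
\]

\begin{prop}\label{prop:local}
Let $X$ and $Y$ be triples in $\DD^N$ associated to $(T,\MM)$ and $(\wt T,\wt\MM)$. The following are equivalent:
\begin{enumerate}
\item The two pairs are quasisimilar.
\item The pairs of modules $(\HH_R,\MM_R)$ and $(\wt\HH_R,\wt\MM_R)$ are isomorphic.
\item These pairs of modules are locally isomorphic.
\item The triples $X$ and $Y$ are locally isomorphic.
\item The triples $X$ and $Y$ are isomorphic.
\end{enumerate}
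\end{prop}

\begin{proof}
If $U_R\MM_R\subset\wt\MM_R$, then $U\MM\subset\wt\MM$, because $\wt\HH/\wt\MM$ embeds in its module of fractions. Thus (1) and (2) are equivalent by Proposition \ref{prop:modules}. Clearly (5) implies (2), and (2) implies (3). Over a local ring $O$, two surjections from $O^N$ onto the same module differ by an automorphism of $O^N$, so (3) implies (4).

Assume (4). The local isomorphisms preserve $O^N$, so their determinants are units and $d(X_r)=d(Y_r)$ for each $r$. Let $f_1,\dots,f_m$ be a basis of $\Hom(X,Y)$. The coefficients of $\det(\sum t_if_i)$ belong to $R$, and no maximal ideal contains them all. Lemma \ref{lem:generic} gives a morphism $f$ with $v(\det f)=0$. Then $d(fX_r)=d(Y_r)$, so $fX_r=Y_r$.
\end{proof}

We turn to hives. Let $\Delta_N$ be the set of triples of nonnegative integers with sum $N$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$. A \emph{hive} is a function $h:\Delta_N\to\mathbb R$ such that
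\begin{equation}\label{eq:rhombus}
h(q+e_r+e_{r+1})+h(q+e_r+e_{r-1})\ge h(q+2e_r)+h(q+e_{r+1}+e_{r-1})
\end{equation}
for all $q\in\Delta_{N-2}$ and all $r$. Equivalently, the extension of $h$ which is affine on each small triangle is concave. Hives with values in $\Gamma$ are defined by the same inequalities. Set
\[
\widehat h(x)=\max_{n\in\Delta_N}\,(h(n)+n\cdot x).
\]
If $n=p+e_s$ with $p\in\Delta_{N-1}$, concavity shows that this maximum is attained at $n$ when $x_r=-h(p+e_r)$ for $r=1,2,3$. Therefore $h(n)=\min_x(\widehat h(x)-n\cdot x)$, and a $\Gamma$-valued hive is determined by the values of $\widehat h$ on $\Gamma^3$.

Given $\tau=(\lambda,\mu,\nu)\in[0,\infty)^{3N}$, let $\mathcal P(\tau)$ be the set of hives such that
\[
h(m,0,N-m)=\sum_{i\le m}\lambda_i,\qquad h(0,m,N-m)=\sum_{i\le m}\nu_i,
\]
\[
h(m,N-m,0)=\sum_{i\le N}\nu_i+\sum_{i\le m}\mu_i
\]
for $0\le m\le N$. Concavity and the case $r=3$ of (\ref{eq:rhombus}) give
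\begin{equation}\label{eq:bound}
0\le h\le\textstyle\sum_i(\lambda_i+\nu_i),\qquad h\in\mathcal P(\tau).
\end{equation}
We call $\tau$ \emph{rigid} if $\mathcal P(\tau)$ has exactly one element.

For partitions $\lambda,\mu,\nu$ we need three known results. The number of integer points in $\mathcal P(\tau)$ is $c^\lambda_{\mu\nu}$, and there is such a point whenever $\mathcal P(\tau)\ne\varnothing$ \cite{KT}. If $c^\lambda_{\mu\nu}=1$, then $c^{k\lambda}_{k\mu,k\nu}=1$ for every $k\ge1$ \cite{KTW}. Since $\mathcal P(\tau)$ is a rational polytope, \emph{a triple of partitions is rigid if and only if $c^\lambda_{\mu\nu}=1$}.

Let $\mathcal C$ be the rational polyhedral cone of those $\tau$ for which $\mathcal P(\tau)\ne\varnothing$. Denote by $\tau^{(2)}\in\mathbb R^{6N}$ the result of repeating each entry of $\tau$ twice.

\begin{lem}\label{lem:double}
If a face of $\mathcal C$ has a rigid point in its relative interior, then all of its points are rigid. If $\tau$ is rigid, so is $\tau^{(2)}$.
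\end{lem}

\begin{proof}
If $\tau'$ is in the relative interior of a face containing $\tau$, then $k\tau'-\tau\in\mathcal C$ for large $k$, and
\[
\mathcal P(\tau)+\mathcal P(k\tau'-\tau)\subset k\mathcal P(\tau').
\]
This proves the first assertion.

For the second, choose an integer point $\tau'$ in the relative interior of the smallest face containing $\tau$. It is rigid by the first assertion. Repeating the parts of a partition multiplies its conjugate by $2$, and Littlewood-Richardson coefficients are invariant under conjugation of all three partitions. Hence $\tau'^{(2)}$ is rigid. If $h\in\mathcal P(\tau)$ is extended as above, then $n\mapsto2h(n/2)$ belongs to $\mathcal P(\tau^{(2)})$. Likewise, $\mathcal P((k\tau'-\tau)^{(2)})\ne\varnothing$. The displayed inclusion, applied to the repeated data, concludes the proof.
\end{proof}

\section{Triples of lattices over a valuation domain\label{sec:valuation}}

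Throughout this section, $O$ is a valuation domain with maximal ideal $\mm\ne0$ and infinite residue field. A triple is \emph{diagonal} if it is a direct sum of triples of dimension one. Let $\Hom_r(X,Y)$ be the lattice of linear maps which send $X_r$ into $Y_r$, and set
\[
\Hom^s(X,Y)=\Hom_{s-1}(X,Y)\cap\Hom_{s+1}(X,Y).
\]
A \emph{cocycle} from $X$ to $Y$ is a family $\kappa_r\in\Hom_r(X,Y)$ with $\kappa_1+\kappa_2+\kappa_3=0$. It is a \emph{coboundary} if $\kappa_r=c_{r+1}-c_{r-1}$ for some $c_s\in\Hom^s(X,Y)$.

\emph{Between diagonal triples, every cocycle is a coboundary.} It suffices to check this in dimension one. In that case one of the three lattices $\Hom_r(X,Y)$, say the third, contains the others, and we take $(c_1,c_2,c_3)=(-\kappa_2,\kappa_1,0)$.

A sequence of morphisms
\begin{equation}\label{eq:ses}
0\to X'\xrightarrow{\ \iota\ }X\xrightarrow{\ \pi\ }X''\to0
\end{equation}
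is \emph{exact} if it is exact on each of the three lattices. It is \emph{full} if, moreover, $\pi X(a)=X''(a)$ for all $a$. The kernel of $\pi$ on $X(a)$ is always $\iota X'(a)$. In compatible coordinates, fullness is therefore equivalent to the identity
\begin{equation}\label{eq:additive}
d(X(a))=d(X'(a))+d(X''(a)).
\end{equation}
An exact sequence \emph{splits in pairs} if, for each $s$, the map $\pi$ has a right inverse in $\Hom^s(X'',X)$ or, equivalently, $\iota$ has a left inverse in $\Hom^s(X,X')$.

\begin{lem}\label{lem:full}
Assume that \emph{(\ref{eq:ses})} is exact.
\begin{enumerate}
\item If it is full and $D$ is diagonal, composition with $\pi$ maps $\Hom(D,X)$ onto $\Hom(D,X'')$ and $\Hom^s(D,X)$ onto $\Hom^s(D,X'')$. Moreover, the sequence splits in pairs.
\item If it splits in pairs and $X'$ is diagonal, then it is full.
\end{enumerate}
\end{lem}

\begin{proof}
For $P=(a_1^{-1}O,a_2^{-1}O,a_3^{-1}O)$ we have $\Hom(P,X)=X(a)$. We obtain $\Hom^s(P,X)$ by replacing $a_s$ with a scalar of sufficiently negative valuation. This gives the lifting assertions. Any two lattices are simultaneously diagonal, so the identity of $X''$ lifts to $\Hom^s(X'',X)$.

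For (2), lift $f\in\Hom(P,X'')$ to $g_s\in\Hom^s(P,X)$ for each $s$. Then $g_{r+1}-g_{r-1}=\iota\kappa_r$ for a cocycle $\kappa$ from $P$ to $X'$. Write $\kappa_r=c_{r+1}-c_{r-1}$ as a coboundary. The map $g_s-\iota c_s$ does not depend on $s$, so it is a morphism lifting $f$.
\end{proof}

A \emph{resolution} of $X$ is a full sequence $0\to D'\xrightarrow{\iota}D\xrightarrow{\pi}X\to0$ in which $D$ and $D'$ are diagonal.

\begin{lem}\label{lem:resolution}
Every triple has a resolution.
\end{lem}

\begin{proof}
Let $X$ have dimension $N$. Choose a basis in each dual lattice $X_r^*$, for a total of $3N$ functionals. Consider the finitely many lines which are the common kernel of $N-1$ of these functionals. Give each line the lattices induced from $X$, let $D$ be the direct sum of the resulting triples, and let $\pi:D\to X$ be addition. By Nakayama's lemma, the lattice $X(a)^*=\sum_ra_r^{-1}X_r^*$ has a basis consisting of multiples of our functionals. The vectors of the dual basis of $X(a)$ lie on our lines. Thus $\pi D(a)=X(a)$ for all $a$, and in particular $\pi D_r=X_r$. It remains to show that $Y=\ker\pi$, with the lattices induced from $D$, is diagonal.

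We claim that
\begin{equation}\label{eq:distributive}
a_1Y_1\cap(a_2Y_2+a_3Y_3)=(a_1Y_1\cap a_2Y_2)+(a_1Y_1\cap a_3Y_3)
\end{equation}
for all $a$. Let $y_1=y_2+y_3$ with $y_r\in a_rY_r$. Since $D$ is diagonal and $y_2=y_1-y_3$, we can write $y_2=b+c$ with $b\in a_1D_1\cap a_2D_2$ and $c\in a_2D_2\cap a_3D_3$. The vector $\pi b=-\pi c$ belongs to $X(a)$, so it equals $\pi w$ for some $w\in D(a)$. The decomposition $y_1=(b-w)+(c+w+y_3)$ proves the claim.

Now consider any nonzero triple $Y$ satisfying (\ref{eq:distributive}) for all $a$. Neither this property nor diagonality is affected by rescaling the lattices. Arrange that $Y_1\subset Y_2$ and $Y_1\not\subset\mm Y_2$. Choose a basis $b_1,b_2,\dots$ of $Y_1$ in which $Y_3$ is diagonal. Rescale $Y_3$ so that, among the vectors $b_i\notin\mm Y_2$, none is in $\mm Y_3$ and at least one, say $y$, is in $Y_3$. Inspection of coordinates gives $Y_1\cap\mm Y_3\subset\mm Y_2$. By (\ref{eq:distributive}),
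\[
Y_1\cap\mm(Y_2+Y_3)\subset\mm Y_2,
\]
so $y\notin\mm(Y_2+Y_3)$. Hence there is a functional $\xi$ with $\xi(y)=1$ and $\xi(Y_r)\subset O$ for all $r$. As $y$ belongs to all three lattices, $\xi(\cdot)y$ is an idempotent morphism. It splits off a summand of dimension one, and the complementary summand again satisfies (\ref{eq:distributive}). Induction concludes the proof.
\end{proof}

Let $X$ be a triple in $V$, and let $\kappa$ be a cocycle from $X$ to $X$. Set $(j_1,j_2,j_3)=(-\kappa_2,\kappa_1,0)$, so that $\kappa_r=j_{r+1}-j_{r-1}$. Define a triple $E=E^\kappa$ in $V\oplus V$ by
\begin{equation}\label{eq:E}
E_r=\{(x+j_sy,y):x,y\in X_r\},\qquad s\ne r.
\end{equation}
Both choices of $s$ give the same lattice because $\kappa_rX_r\subset X_r$. Inclusion of the first summand and projection onto the second give an exact sequence $0\to X\to E^\kappa\to X\to0$. We say that $X$ is \emph{tight} if this sequence is full for every $\kappa$.

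\begin{lem}\label{lem:extend}
Let $0\to D'\xrightarrow{\iota}D\xrightarrow{\pi}X\to0$ be a resolution of a tight triple. Then every morphism $D'\to X$ is of the form $f\iota$ with $f\in\Hom(D,X)$.
\end{lem}

\begin{proof}
We compare the duals of the lattices $\Hom(D,X)\iota\subset\Hom(D',X)$ under the trace pairing. The dual of $\Hom(D',X)$ is $\sum_r\Hom_r(X,D')$. The dual of $\Hom(D,X)\iota$ consists of the linear maps $g$ such that
\[
\iota g=g_1+g_2+g_3\quad\text{for some }g_r\in\Hom_r(X,D).
\]
We must show that each such $g$ belongs to $\sum_r\Hom_r(X,D')$.

The maps $\kappa_r=\pi g_r$ form a cocycle from $X$ to $X$. By tightness and Lemma \ref{lem:full}, $\pi$ lifts to a morphism $(w,\pi):D\to E^\kappa$. By (\ref{eq:E}), $j_s\pi-w\in\Hom^s(D,X)$. Thus $j_s\pi-w=\pi c_s$ for some $c_s\in\Hom^s(D,D)$, and $\pi g_r\pi=\pi(c_{r+1}-c_{r-1})$. Consequently
\[
g_r\pi-c_{r+1}+c_{r-1}=\iota k_r
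\]
for some $k_r\in\Hom_r(D,D')$, and $k_1+k_2+k_3=g\pi$.

The maps $k_r\iota$ form a cocycle from $D'$ to $D'$, so $k_r\iota=b_{r+1}-b_{r-1}$ with $b_s\in\Hom^s(D',D')$. Let $\rho_s\in\Hom^s(D,D')$ be a left inverse of $\iota$. The map
\[
k_r-b_{r+1}\rho_{r+1}+b_{r-1}\rho_{r-1}\in\Hom_r(D,D')
\]
vanishes on the range of $\iota$. It therefore equals $g'_r\pi$ with $g'_r\in\Hom_r(X,D')$. Summing over $r$, we obtain $g=g'_1+g'_2+g'_3$.
\end{proof}

\begin{prop}\label{prop:iso}
If $X$ and $Y$ are tight triples and $d(X(a))=d(Y(a))$ for all $a$, then $X$ and $Y$ are isomorphic.
\end{prop}

\begin{proof}
We first show that a diagonal triple $D$ is determined by the function $d(D(a))$, known up to an additive constant. A summand $(u_1O,u_2O,u_3O)$ is determined by $\omega=(v(u_1),v(u_2),v(u_3))$ modulo constant vectors, and it contributes $\max_r(x_r+\omega_r)$, where $x_r=v(a_r)$. Take successive differences of this expression in $x_1,x_2,x_3$, with step $\epsilon>0$. The result is $\epsilon$ if the three entries of $x+\omega$ are equal, and $0$ if two of them differ by at least $\epsilon$. When comparing two diagonal triples, choose $\epsilon$ no larger than any positive difference between entries of $\omega-\omega'$, for summands $\omega,\omega'$ of either triple. The third difference at $x=-\omega$ is then $\epsilon$ times the multiplicity of the summand $\omega$. This proves the assertion.

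Choose resolutions $0\to D'\to D\to X\to0$ and $0\to C'\to C\to Y\to0$. By (\ref{eq:additive}) and the preceding paragraph, $D\oplus C'\cong C\oplus D'$. Add the identity of $C'$ to the first resolution and the identity of $D'$ to the second. After this change, the two resolutions have the same terms, which we again call $D'$ and $D$. Thus $X$ and $Y$ are the cokernels of two morphisms $\iota_0,\iota_1:D'\to D$.

For $t\in O$, set $\iota_t=(1-t)\iota_0+t\iota_1$ and define
\[
\Phi_t:\End(D')\oplus\End(D)\to\Hom(D',D),\qquad\Phi_t(u',u)=u\iota_0-\iota_tu'.
\]
The map $\Phi_0$ is onto. Indeed, given $b\in\Hom(D',D)$, Lemmas \ref{lem:extend} and \ref{lem:full} provide $u\in\End(D)$ with $\pi b=\pi u\iota_0$, where $\pi:D\to X$ is the quotient map. Then $u\iota_0-b=\iota_0u'$ for a morphism $u'$.

Choose an $O$-linear right inverse $\Psi$ of $\Phi_0$, and write $\Phi_t\Psi=I+tQ$. When $\det(I+tQ)$ is a unit, the element
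\[
(u'_t,u_t)=(I,I)-t\Psi(I+tQ)^{-1}(\iota_0-\iota_1)
\]
belongs to the kernel of $\Phi_t$. The residues of $\det(I+tQ)$, $\det u'_t$, and $\det u_t$ are rational functions of the residue of $t$, equal to $1$ at $0$. Thus, for $t$ outside finitely many residue classes, $u'_t$ and $u_t$ are automorphisms and $\iota_t=u_t\iota_0(u'_t)^{-1}$. The same argument applies with $\iota_0$ and $\iota_1$ interchanged. Since the residue field is infinite, one value of $t$ works for both. Hence an automorphism of $D$ carries the range of $\iota_0$ onto that of $\iota_1$, and it induces an isomorphism from $X$ to $Y$.
\end{proof}

\section{Triples of lattices related to hives\label{sec:hives}}

We return to the ring $R$. Given a triple $X$ in $\DD^N$ and $n\in\Delta_N$, define
\[
h_X(n)=-\min v(\det[\xi_1,\dots,\xi_N]),
\]
where the minimum is over all lists made of $n_r$ elements of $X_r^*$ for $r=1,2,3$. By multilinearity, it suffices to use elements of fixed bases, so $h_X(n)\in\Gamma$. This function does not change if $X$ is moved by a linear map whose determinant is a unit of $R$.

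\begin{prop}\label{prop:hive}
The function $h_X$ is a hive, and
\begin{equation}\label{eq:legendre}
d(X(a))=\widehat h_X(v(a_1),v(a_2),v(a_3)).
\end{equation}
If $\{b_i\}$ is a basis of $X_s$ and $\{u_ib_i\}$ is a basis of $X_r$, where $r\ne s$ and $v(u_1)\ge\dots\ge v(u_N)$, then
\begin{equation}\label{eq:side}
h_X(me_r+(N-m)e_s)=d(X_s)+v(u_1\cdots u_m).
\end{equation}
In particular, if $X$ is associated to a pair, then the value of $h_X$ at $z$ belongs to $\mathcal P(\lambda(z),\mu(z),\nu(z))$ for almost every $z$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:generic}, we can choose $N$ elements in each $X_r^*$ so that every determinant formed from $N$ of these $3N$ elements attains the corresponding minimum. Fix $q\in\Delta_{N-2}$, and fix $q_i$ of the chosen elements of $X_i^*$ for each $i$. Write $[\xi\eta]$ for the determinant formed by these $N-2$ elements together with $\xi$ and $\eta$. Take further chosen elements $\xi,\xi'\in X_r^*$, $\eta\in X_{r+1}^*$, and $\zeta\in X_{r-1}^*$. Applying $v$ to the Pl\"ucker identity
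\[
[\xi\xi'][\eta\zeta]=[\xi\eta][\xi'\zeta]-[\xi\zeta][\xi'\eta]
\]
gives (\ref{eq:rhombus}).

For any lattice $L$, the value $d(L)$ is the minimum of $v$ on the maximal minors of a generating set. Applied to $X(a)^*=\sum_ra_r^{-1}X_r^*$, this gives (\ref{eq:legendre}). Formula (\ref{eq:side}) is obtained by using the dual bases $\{b_i^*\}$ and $\{u_i^{-1}b_i^*\}$.
\end{proof}

To show that every hive arises in this way, we need another formula for $\widehat h$.

\begin{lem}\label{lem:zigzag}
For every real hive $h$, the function
\[
G(x)=\sum_{p\in\Delta_{N-1}}\max_r\,(x_r+h(p+e_r))-\sum_{q\in\Delta_{N-2}}\max_r\,(x_r-h(q+e_{r+1}+e_{r-1}))
\]
differs from $\widehat h(x)$ by a constant.
\end{lem}

\begin{proof}
Both functions are continuous and piecewise affine. By symmetry, it suffices to compare their derivatives in $x_1$ at a point $x$ for which the hive $g(n)=h(n)+n\cdot x$ has distinct values. The derivative of $\widehat h$ is $n_1^*$, where $n^*$ maximizes $g$.

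Fix $0\le m<N$, put $k=N-m$, and write
\[
b_i=g(m,i,k-i)\quad(0\le i\le k),\qquad t_i=g(m+1,i-1,k-i)\quad(1\le i\le k).
\]
By (\ref{eq:rhombus}), $t_i-b_i$ is nondecreasing and $t_i-b_{i-1}$ is nonincreasing. Hence $I=\{i:t_i>b_i\text{ and }t_i>b_{i-1}\}$ is an interval, and it is nonempty exactly when $\max t_i>\max b_i$.

Each maximum in the definition of $G$ has derivative $0$ or $1$. For $p=(m,i-1,k-i)$, the derivative is $1$ when $i\in I$. For $q=(m,i-1,k-i-1)$, it is $1$ when $t_i>b_i$ and $t_{i+1}>b_i$, that is, when both $i$ and $i+1$ are in $I$. Thus the terms with first index $m$ contribute $1$ to $\partial G/\partial x_1$ if $\max t_i>\max b_i$, and $0$ otherwise. The maximum of $g$ on the row $n_1=m$ is a concave function of $m$, so the first case occurs exactly for $m<n_1^*$.
\end{proof}

\begin{prop}\label{prop:model}
For every $\Gamma$-valued hive $h$ with $h(0,0,N)=0$, there is a triple $X$ such that $X_3=R^N$ and $h_X=h$.
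\end{prop}

\begin{proof}
Choose $\alpha_n\in\DD$ with $v(\alpha_n)=h(n)$. On spaces with bases $\{y_p\}_{p\in\Delta_{N-1}}$ and $\{w_q\}_{q\in\Delta_{N-2}}$, define diagonal triples and a linear map by
\[
D_r=\bigoplus_p\alpha_{p+e_r}Ry_p,\qquad D'_r=\bigoplus_q\alpha_{q+e_{r+1}+e_{r-1}}^{-1}Rw_q,
\]
\[
\iota w_q=\sum_{s=1}^3\alpha_{q+e_s+e_{s+1}}\,\alpha_{q+e_s+e_{s-1}}\,y_{q+e_s}.
\]
In the indicated bases of $D'_r$ and $D_r$, the matrix entry of $\iota$ in position $(q+e_s,q)$ is
\[
\frac{\alpha_{q+e_s+e_{s+1}}\,\alpha_{q+e_s+e_{s-1}}}{\alpha_{q+e_{r+1}+e_{r-1}}\,\alpha_{q+e_s+e_r}}.
\]
This equals $1$ if $r\ne s$, and it belongs to $R$ by (\ref{eq:rhombus}) if $r=s$. Thus $\iota$ is a morphism.

Fix $s$. For $r\ne s$, the rows $p$ with $p_s\ge1$ form a square matrix which, ordered by the $s$th coordinate, is triangular with ones on the diagonal. Hence $\iota$ is one-to-one and
\[
D_r=\iota D'_r\oplus\bigoplus_{p_s=0}\alpha_{p+e_r}Ry_p,\qquad r\ne s.
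\]
Let $X_r$ be the image of $D_r$ in the cokernel of $\iota$. This space has dimension $N$, and we choose coordinates in which $X_3=R^N$. The sequence $0\to D'\to D\to X\to0$ is exact and splits in pairs. By Lemma \ref{lem:full}(2), the maps $D(a)\to X(a)$ are locally onto, and hence onto. Thus $d(X(a))$ and $d(D(a))-d(D'(a))$ differ by an element of $\Gamma$ independent of $a$. Lemma \ref{lem:zigzag} and (\ref{eq:legendre}) show that $\widehat h_X-\widehat h$ is constant on $\Gamma^3$. Then $h_X-h$ is constant on $\Delta_N$, and it vanishes at $(0,0,N)$.
\end{proof}

\section{The rigidity theorem\label{sec:main}}

In the following statement, $\sigma$, $\lambda$, $\mu$, and $\nu$ are defined as in Section \ref{sec:prelim}, with $\theta=\theta_1$.

\begin{thm}\label{thm:main}
Let $T$ be an operator of class $C_0$ with multiplicity at most $N<\infty$ on a nonzero Hilbert space, let $\MM$ be an invariant subspace for $T$, and let \emph{(\ref{eq:data})} be the Jordan data of $(T,\MM)$. The following conditions are equivalent:
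\begin{enumerate}
\item Every pair $(\wt T,\wt\MM)$ with these Jordan data is quasisimilar to $(T,\MM)$.
\item Every pair $(T,\wt\MM)$ with these Jordan data is quasisimilar to $(T,\MM)$.
\item The triple $\tau(z)=(\lambda(z),\mu(z),\nu(z))$ is rigid for $\sigma$-almost every $z$.
\end{enumerate}
At a zero $z$ of $\theta_1$, the triple $\tau(z)$ is rigid if and only if $c^{\lambda(z)}_{\mu(z)\nu(z)}=1$.
\end{thm}

\begin{proof}
The last assertion was noted in Section \ref{sec:prelim}, and (1) clearly implies (2).

Assume (3), and let $X$ and $Y$ be triples associated to two pairs with the given data. Proposition \ref{prop:hive} gives $h_X=h_Y$, and hence $d(X(a))=d(Y(a))$ for all $a$. Localization commutes with finite intersections, so this identity persists over each ring $O=R_\mm$.

We show that the localization of $X$ is tight. Let $\kappa$ be a cocycle from this localized triple to itself. Multiplying $\kappa$ by a unit $w$ of $O$ changes $E^\kappa$ by the map $(x,y)\mapsto(wx,y)$, which does not affect fullness. We may therefore clear denominators and assume that $\kappa_rX_r\subset X_r$. Formula (\ref{eq:E}) then defines a triple $E$ over $R$ whose localization is $E^\kappa$.

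For each $s$, the map $(x,y)\mapsto(x+j_sy,y)$ has determinant $1$ and carries $X_r\oplus X_r$ onto $E_r$ for both $r\ne s$. Hence $h_E$ and $h_{X\oplus X}$ agree on all three sides of $\Delta_{2N}$. By (\ref{eq:side}), their values at $z$ belong to $\mathcal P(\tau(z)^{(2)})$ almost everywhere. Lemma \ref{lem:double} gives $h_E=h_{X\oplus X}$, and so
\[
d(E(a))=2d(X(a))
\]
for all $a$. By (\ref{eq:additive}), the localized sequence is full. Thus $X$ is locally tight, and so is $Y$. Proposition \ref{prop:iso} shows that $X$ and $Y$ are locally isomorphic, and (1) follows from Proposition \ref{prop:local}.

Assume now that (3) fails, and let $X$ be associated to $(T,\MM)$. We find a $\Gamma$-valued hive $h\ne h_X$ with the same boundary values as $h_X$. If $\tau(z)$ is not rigid at some zero $z$ of $\theta_1$, then $\mathcal P(\tau(z))$ has at least two integer points, and we alter $h_X$ at $z$ only. Otherwise, rigidity fails on a subset of the circle of positive measure. The lexicographically first and last points of $\mathcal P(\tau)$ are piecewise linear, and hence Borel, functions of $\tau\in\mathcal C$. Use either of these on the circle, and use $h_X$ in the disk. This yields two distinct hives, which are $\Gamma$-valued by (\ref{eq:bound}). At least one of them differs from $h_X$.

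Proposition \ref{prop:model} provides a triple $Y$ with $Y_3=R^N$ and $h_Y=h$. By (\ref{eq:side}), we have $Y_1\subset Y_2\subset Y_3$, and the three quotients have the same invariant factors as those of $X$. Identify $Y_3/Y_1$ with $\HH_R$. By Proposition \ref{prop:modules}(4), $Y_2/Y_1=\wt\MM_R$ for an invariant subspace $\wt\MM$ of $T$. The pair $(T,\wt\MM)$ has Jordan data (\ref{eq:data}), and $Y$ is associated to it. An isomorphism from $X$ to $Y$ would preserve $R^N$ and force $h_X=h_Y$. By Proposition \ref{prop:local}, the two pairs are not quasisimilar, so (2) fails.
\end{proof}

When these conditions hold, the construction in Proposition \ref{prop:model}, applied to the unique hive, gives an explicit model for the pair by generators and relations.

\section{Operators with property (P)\label{sec:P}}

We now drop the assumptions of rigidity and finite multiplicity. Recall the spaces $\MM_{F,G}$ defined in (\ref{eq:MFG}).

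\begin{thm}\label{thm:complete}
Let $T$ and $\wt T$ be operators of class $C_0$ with property \emph{(P)}, and let $\MM$ and $\wt\MM$ be invariant subspaces for them. The pairs $(T,\MM)$ and $(\wt T,\wt\MM)$ are quasisimilar if and only if $T^{(n)}|\MM_{F,G}$ and $\wt T^{(n)}|\wt\MM_{F,G}$ have the same Jordan model for every $n$ and all $n\times n$ matrices $F,G$ over $H^\infty$.
\end{thm}

\begin{proof}
A quasiaffinity between the pairs induces one between the spaces $\MM_{F,G}$ and $\wt\MM_{F,G}$, so the condition is necessary. Assume that it holds. Taking $F=1$ and $G=0$, we see that $T$ and $\wt T$ have the same Jordan model $\bigoplus S(\theta_n)$. We use the ring $R$ defined by $\theta=\theta_1$.

\emph{Finite multiplicity.} Fix a localization $O$ of $R$, with maximal ideal $\mm$. Let $W=(A\subset B)$ and $\wt W=(\wt A\subset\wt B)$ be the localizations of the two pairs of modules. By Proposition \ref{prop:local}, it suffices to prove that $W\cong\wt W$. The hypothesis and Proposition \ref{prop:modules} give
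\begin{equation}\label{eq:lengths}
\ell(FB^k+GA^l)=\ell(F\wt B^k+G\wt A^l)
\end{equation}
for all matrices $F,G$ over $O$ with the same number of rows. Here we clear denominators and add zero rows and columns to make the matrices square.

Regard $W$ and $\wt W$ as objects of the abelian category of maps $C_1\to C_0$ between finitely presented torsion $O$-modules. A morphism from such an object $C$ to $W$ is given by the images of generators of $C_0$ and $C_1$, subject to finitely many linear equations in $B$. Thus $\Hom(C,W)$ is the kernel of a map $(b,a)\mapsto Fb+Ga$ on $B^k\oplus A^l$, where $F$ and $G$ depend only on $C$. By (\ref{eq:lengths}),
\begin{equation}\label{eq:hom}
\ell(\Hom(C,W))=\ell(\Hom(C,\wt W)).
\end{equation}

Set $V=W\oplus\wt W$ and $\mathcal A=\End(V)$, and let $\varepsilon,\wt\varepsilon\in\mathcal A$ be the projections onto the two summands. Let $S$ be a simple left module over the finite dimensional algebra $\bar{\mathcal A}=\mathcal A/\mm\mathcal A$. Choose $f_1,\dots,f_k\in\mathcal A$ so that $Q=\mathcal A/\sum\mathcal Af_i$ satisfies $Q/\mm Q\cong S$. As an $O$-module, $Q$ is a finite direct sum of modules $O/u_jO$ with $0\ne u_j\in\mm$. Let $u$ be an element of least valuation among the $u_j$, and add $uI$ to the list of the $f_i$. Then $Q$ becomes free over $O/uO$, so
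\[
\ell(\varepsilon Q)=v(u)\dim(\varepsilon S),\qquad\ell(\wt\varepsilon Q)=v(u)\dim(\wt\varepsilon S).
\]
If $C$ is the cokernel of $(f_1,\dots,f_k):V\to V^k$, there is an exact sequence
\[
0\to\Hom(C,W)\to\Hom(V^k,W)\to\Hom(V,W)\to\varepsilon Q\to0,
\]
and a similar one for $\wt W$. Now (\ref{eq:hom}) gives $\dim(\varepsilon S)=\dim(\wt\varepsilon S)$ for every $S$. The projective modules $\bar{\mathcal A}\varepsilon$ and $\bar{\mathcal A}\wt\varepsilon$ are therefore isomorphic. This provides morphisms $W\to\wt W$ and $\wt W\to W$ whose two compositions are congruent to the identities modulo $\mm$. By Nakayama's lemma, they are isomorphisms.

\emph{The general case.} Property (P) implies that the spaces are separable. Set
\[
\varphi_k=\theta_{k+1},\quad\HH_k=[\varphi_k(T)\HH]^-,\quad\MM_k=[\varphi_k(T)\MM]^-,
\]
and define $\wt\HH_k$ and $\wt\MM_k$ similarly. The pairs $(T|\HH_k,\MM_k)$ and $(\wt T|\wt\HH_k,\wt\MM_k)$ have multiplicity at most $k$. They satisfy the hypothesis, as one sees by using $\varphi_kF$ and $\varphi_kG$. By the first part of the proof, there is an intertwining quasiaffinity $Z_k:\HH_k\to\wt\HH_k$ with $[Z_k\MM_k]^-=\wt\MM_k$.

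Let $\mathcal I$ be the Banach space of operators $U$ with $UT=\wt TU$ and $U\MM\subset\wt\MM$. The operators $U_m=Z_m\varphi_m(T)\in\mathcal I$ satisfy
\begin{equation}\label{eq:Um}
[U_m\HH]^-=\wt\HH_m,\quad[U_m\MM]^-=\wt\MM_m,\quad\ker U_m=\ker\varphi_m(T).
\end{equation}
Given $y\in\wt\HH$ and $\eta>0$, we claim that the open set
\[
\mathcal G=\{U\in\mathcal I:\dist(y,U\HH)<\eta\}
\]
is dense in $\mathcal I$.

Suppose that inner functions $\psi_m$ satisfy $\psi_{m+1}|\psi_m$ and $\bigwedge\psi_m\equiv1$. For any $T_0$ of class $C_0$, the ranges of $\psi_m(T_0)$ then have dense union, since the compression of $T_0$ to their common orthogonal complement is annihilated by every $\psi_m$. We can therefore choose $k$, and then $m$, so that
\[
\dist(y,\varphi_m(\wt T)^k\wt\HH_k)<\eta.
\]
For $U\in\mathcal I$, let $\delta(U)$ be the length of the cokernel of the induced map $(\HH_k)_R\to(\wt\HH_k)_R$. By (\ref{eq:Um}), $[U_m\HH_k]^-=[\varphi_m(\wt T)\wt\HH_k]^-$, so $\delta(U_m)\le kv(\varphi_m)$.

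The length $\delta(U_m+tU)$ is the minimum of $v$ on the maximal minors of a presentation matrix which is affine in $t$. By Lemma \ref{lem:generic}, $\delta(U_m+tU)\le\delta(U_m)$ for all but countably many $t\in\mathbb C$. For these $t$, the cokernel is annihilated by $\varphi_m^k$, and Proposition \ref{prop:modules} gives
\[
\varphi_m(\wt T)^k\wt\HH_k\subset[(U_m+tU)\HH]^-.
\]
Thus $U+t^{-1}U_m\in\mathcal G$ for arbitrarily large $t$, proving the claim.

By Baire's theorem, the operators with dense range form a residual subset of $\mathcal I$. The second identity in (\ref{eq:Um}) allows us to repeat the argument for the restrictions $U|\MM:\MM\to\wt\MM$. The third gives $[U_m^*\wt\HH]^-=[\varphi_m^\sim(T^*)\HH]^-$, so the argument also applies to the adjoints. An element of the intersection of the three residual sets is a quasiaffinity $U$ with $[U\MM]^-=\wt\MM$. Interchanging the two pairs concludes the proof.
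\end{proof}

Property (P) cannot be omitted from this statement. For $T=0$ on a separable space of infinite dimension, subspaces of codimensions one and two have the same invariants, but they are not quasisimilar.

\section{Comments on special cases\label{sec:comments}}

Theorem \ref{thm:main} turns results on multiplicity free Littlewood-Richardson coefficients into classification theorems. In the next statement, (1) recovers the theorem of \cite{Cl}, (2) covers the cyclic cases of \cite{LM2}, and the case $k=1$ of (3) is that of \cite{BT}. Condition (3) also holds, for instance, for every $T$ of finite multiplicity when the restriction and the compression have uniform Jordan models.

\begin{cor}
The Jordan data \emph{(\ref{eq:data})} determine the pair $(T,\MM)$ up to quasisimilarity in each of the following cases:
\begin{enumerate}
\item $N\le2$.
\item The restriction or the compression has a cyclic vector.
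\item The three sequences of $N$ functions in \emph{(\ref{eq:data})} have $k$, $k'$, and $k''$ distinct terms, up to scalar factors, and $1/k+1/k'+1/k''>1$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), $\Delta_N$ has no interior points. In the other cases, $\tau(z)$ belongs to a face of $\mathcal C$ defined by equations such as $\mu_2=0$ or $\lambda_i=\lambda_{i+1}$. By Lemma \ref{lem:double}, it suffices to show that $c^\lambda_{\mu\nu}\le1$ at the integer points of this face. In case (2), this is the Pieri rule. In case (3), the Borel-Weil theorem expresses $c^\lambda_{\mu\nu}$ as the dimension of the space of ${\rm GL}_N(\mathbb C)$-invariant sections of a line bundle on a product of three flag varieties with $k$, $k'$, and $k''$ steps. This product has finitely many orbits \cite{MWZ}. One orbit is then dense, so the dimension is at most $1$.
\end{proof}

The argument applies to abelian groups as well.

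\begin{cor}
The subgroups of type $\mu$ and cotype $\nu$ in a finite abelian $p$-group of type $\lambda$ form exactly one orbit under its automorphisms if and only if $c^\lambda_{\mu\nu}=1$.
\end{cor}

\begin{proof}
Let $O$ be the union of the finite unramified extensions of $\mathbb Z_p$. It is a discrete valuation ring with infinite residue field, so the second assertion of Lemma \ref{lem:generic} holds with $t\in O^m$. The arguments about triples in Sections \ref{sec:hives} and \ref{sec:main} therefore apply with $O$ in place of $R$ and $\Gamma=\mathbb Z$.

With $\alpha_n=p^{h(n)}$, the construction of Proposition \ref{prop:model} is defined over $\mathbb Z_p$. Thus every integer hive comes from a subgroup, and distinct hives come from distinct orbits. If $c^\lambda_{\mu\nu}=0$, there are no such subgroups by Proposition \ref{prop:hive}. If $c^\lambda_{\mu\nu}=1$, any two of the pairs become isomorphic over $O$, and hence over an extension of some finite degree $m$. Restricting scalars, we see that the direct sums of $m$ copies of the two pairs are isomorphic over $\mathbb Z_p$. The Krull-Schmidt theorem concludes the proof.
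\end{proof}

We have not extended Theorem \ref{thm:main} to infinite multiplicity. For operators with property (P), the proof of Theorem \ref{thm:complete} reduces quasisimilarity to that of the pairs $(T|\HH_k,\MM_k)$. Rigidity of the Jordan data of these truncations is not, however, known to be necessary for uniqueness. Without property (P), the classification of invariant subspaces remains open beyond special cases such as those in \cite{BS1,BS2}.

\end{document}
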